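\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.8in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hb}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loopm}{\mu^{\mathrm{loop}}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\title{A short proof that the height gap of planar Brownian motion is $\frac5\pi$}
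\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jego, Lupu and Qian discovered that the occupation measure of planar Brownian motion takes the boundary value $5/\pi$ on the inner side of its outer boundary. We give a short proof. The main step of the original argument is a decorrelation estimate, obtained by exploring the boundary and decomposing the path into excursions. We replace it by the Howe--Moore theorem and Blumenthal's zero--one law. We also show that the test functions must not concentrate on the cut points of the path, a proviso absent from the original statement.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The outer boundary of planar Brownian motion has been studied intensively since Mandelbrot \cite{Man} predicted its dimension. Lawler, Schramm and Werner confirmed the value $4/3$ and identified the curve as a variant of SLE$_{8/3}$ \cite{LSW01,LSW03}. More recently, Jego, Lupu and Qian \cite{JLQ} found that the occupation measure of the path jumps by the constant $5/\pi$ across this curve. This article gives a short proof of their theorem.

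\medskip

The \emph{hull} of a compact set $K\subset\C$ is the union of $K$ and the bounded components of its complement. Its boundary is the \emph{outer boundary} $\gamma=\out(K)$. We write $\inte(\gamma)$ for the interior of the hull and $\ext(\gamma)$ for its complement. The occupation measure $L=L_\omega$ of a path $\omega$ of duration $T$ is given by
\[
L(f)=\int_0^T f(\omega_t)\dd t .
\]

Let $\P$ be the law of a standard planar Brownian motion $(\omega_t)_{t\in[0,1]}$ started at $0$, and let $\nu$ be the law of $\gamma=\out(\omega)$. The components of $\inte(\gamma)$ are called \emph{beads}. We call $p\in\gamma$ a \emph{cut point} if every neighbourhood of $p$ meets at least two beads. The cut points form a compact set $\Cc$, which is empty when $\gamma$ is a simple loop.

\begin{theorem}\label{T:intro}
For $\nu$-almost every $\gamma$, the following holds. Let $(f_\eps)_\eps$ be any family of functions on $\inte(\gamma)$ that satisfies Assumption~\ref{A} below and does not concentrate on the cut points:
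\begin{equation}\label{E:cut}
\lim_{\delta\to0}\ \limsup_{\eps\to0}\int_{\{d(x,\Cc)<\delta\}}|f_\eps|=0 .
\end{equation}
Then $L(f_\eps)\to5/\pi$ in $\mathrm L^1(\P(\cdot\mid\out(\omega)=\gamma))$ as $\eps\to0$.
\end{theorem}

In \cite[Theorem 1.1]{JLQ}, condition \eqref{E:cut} does not appear. Instead, $f_\eps$ is supported within distance $\eps$ of a simple curve $\xi\subset\gamma$, or of $\xi=\gamma$ if $\gamma$ is a simple loop. If $\xi$ contains no cut point, then \eqref{E:cut} is automatic and we recover that statement. The same is true if $\xi$ contains countably many cut points, since by Assumption~\ref{A} the limit points of $|f_\eps|\dd x$ have no atoms. For a curve running through a chain of beads, the statement without \eqref{E:cut} is not correct.

\begin{proposition}\label{P:counter}
Theorem~\ref{T:intro} becomes false if \eqref{E:cut} is removed, even for nonnegative $f_\eps$ supported within distance $\eps$ of a simple curve $\xi\subset\gamma$.
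\end{proposition}

\paragraph{Height gaps and Brownian loops}
The model for Theorem~\ref{T:intro} is the height gap of the Gaussian free field across SLE$_4$ \cite{SS}, which was extended to fields built from loop soups in \cite{JLQ2}. The proof in \cite{JLQ} starts from a theorem of Qian \cite{Qian}, which follows work of Qian and Werner on loop soups \cite{QW}: seen through a uniformising map, a Brownian loop is independent of its outer boundary and has a M\"obius invariant law. Its mean occupation density is therefore constant. The constant is found from the expected area of a filled Brownian loop, computed by Garban and Trujillo Ferreras \cite{GT}. Enguehard \cite{Eng} has since computed the corresponding mean for loop soup clusters.

We take this first moment argument from \cite{JLQ}, in a shortened form, as well as the idea of closing a path into a loop. Most of \cite{JLQ} is devoted to the second moment. It uses a partial exploration of the outer boundary, a decomposition into excursions, conformal restriction estimates from \cite{JLQ2} and a change of measure. We use none of these, and no result of \cite{JLQ} or \cite{JLQ2}.

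\paragraph{Some proof ideas}
Given the outer boundary of a loop, the two-point function of $L$ depends only on the hyperbolic distance between the two points. The Howe--Moore theorem, a general fact about representations of $\mathrm{PSL}_2(\mathbb R)$, then forces it to have a limit at infinity. It remains to compute this limit at one convenient boundary point. We choose the lowest point of the loop. The time spent just above that point depends only on the vertical coordinate, and Blumenthal's law makes it asymptotically uncorrelated with everything else. Hence the limit is the square of the mean.

The passage from loops to Brownian motion is treated briefly in \cite{JLQ}. We give it in full, because absolute continuity transfers convergence in probability but not convergence in $\mathrm L^1$. The required uniform integrability comes from a reverse H\"older inequality, obtained by closing the path between its first and last marked visits to a small disc.

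\medskip

We end with the conditions on the test functions. Put $k(x,y)=\max(1,-\log|x-y|)$.

\begin{assumption}\label{A}
Each $f_\eps$ is a Borel function with $\int f_\eps=1$ that vanishes outside $\{x\in\inte(\gamma):d(x,\gamma)<\eps\}$. Moreover,
\begin{equation}\label{E:energy}
\sup_\eps\iint k(x,y)|f_\eps(x)f_\eps(y)|\dd x\dd y<\infty,\qquad
\lim_{\delta\to0}\limsup_{\eps\to0}\iint_{|x-y|<\delta}k(x,y)|f_\eps(x)f_\eps(y)|\dd x\dd y=0 .
\end{equation}
\end{assumption}

These are the conditions of \cite{JLQ}. The absolute values are left out there, and the estimates treat $f_\eps$ as nonnegative.

\paragraph{Organisation of the paper}
\begin{itemize}
\item Section~\ref{S:prelim}: We state a version of the theorem for loops, list the results we quote, and prove a Harnack inequality for correlation functions.
\item Section~\ref{S:loop}: We prove the theorem for loops. This is the core of the argument.
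\item Section~\ref{S:BM}: We deduce Theorem~\ref{T:intro}.
\item Section~\ref{S:cut}: We prove Proposition~\ref{P:counter}. Nothing else depends on this section.
\end{itemize}

\section{Setup and preliminaries}\label{S:prelim}

Throughout, $\lambda=5/\pi$, and $c,C$ are positive absolute constants unless stated otherwise. For a disc $B$, we write $aB$ for the concentric disc $a$ times as large, $|B|$ for its area, and $A_B=L(B)/|B|$. Discs have rational centres and radii whenever null sets must be discarded for all of them at once. We write $Q[F;E]$ for $\int_EF\dd Q$.

We call a sequence $(f_n)$ \emph{admissible for $\gamma$} if it satisfies \eqref{E:energy} and $f_n$ vanishes outside $\{x\in\inte(\gamma):d(x,\gamma)<\eps_n\}$ for some $\eps_n\to0$. We do not require $\int f_n=1$, so admissibility is preserved when we multiply by indicator functions.

\medskip
\noindent\textbf{Path measures.}
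Let $p_t$ be the heat kernel for the generator $\frac12\Delta$, and let $\P^{t,x,y}$ be the law of the Brownian bridge. Following \cite{LW}, set
\[
\mu_{x,y}=\int_0^\infty p_t(x,y)\P^{t,x,y}\dd t,\qquad
\mu_x=\int_\C\mu_{x,y}\dd y,\qquad
\loopm=\int_\C\int_0^\infty\P^{t,z,z}\,\frac{\dd t\dd z}{2\pi t^2},
\]
where loops are unrooted. Thus $\mu_x$ describes Brownian motion from $x$ whose lifetime is chosen by Lebesgue measure. The $\mu_{x,y}$-mass of the paths staying in an open set $U$ is the Green function $G_U(x,y)$.

By the Markov property, marking times cuts a path into independent pieces. For $F\ge0$ we have $\loopm[F\,L(\mathrm dx)]=\mu_{x,x}[F]\dd x$, and $Q[F\,L(\mathrm dx)L(\mathrm dy)]$ has density
\begin{equation}\label{E:marks}
\begin{cases}
\mu_{x,y}\otimes\mu_{y,x}[F]&\text{if }Q=\loopm,\\
\mu_{0,x}\otimes\mu_{x,y}\otimes\mu_y[F]+\mu_{0,y}\otimes\mu_{y,x}\otimes\mu_x[F]&\text{if }Q=\mu_0,
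\end{cases}
\end{equation}
where $F$ is evaluated on the concatenation.

Under both $\loopm$ and $\mu_0$, every power $T^j$, $j\ge0$, is integrable on the event $\{\gamma\subset B(0,R),\ \diam\gamma\ge1/R\}$. So conditioning on $\gamma$ gives a probability measure under which $T$ has all moments. We write $\E[\cdot\mid\gamma]$ for its expectation. The position at a fixed time is almost surely surrounded by a closed loop of the path. It therefore lies in $\inte(\gamma)$, and $L$ is carried by $\inte(\gamma)$.

\begin{theorem}\label{T:loop}
Under $\loopm$, the following holds for almost every $\gamma$.
\begin{itemize}
\item (Constant expectation) $\E[L(\mathrm dx)\mid\gamma]=\lambda\mathbf 1_{\inte(\gamma)}(x)\dd x$.
\item (Constant boundary value) For every admissible sequence, $L(f_n)-\lambda\int f_n\to0$ in $\mathrm L^2(\loopm(\cdot\mid\gamma))$.
\end{itemize}
\end{theorem}

\noindent\textbf{Quoted results.}
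Besides classical facts on Brownian motion and conformal maps, the proofs of Theorems~\ref{T:intro} and~\ref{T:loop} use three results. The first two are also inputs of \cite{JLQ}. A conformal map $\psi$ acts on measures by $\psi\cdot M=\psi_*(|\psi'|^2M)$. This action preserves Lebesgue measure, and it is how occupation measures transform.

\begin{itemize}
\item[(Q)] Under $\loopm$, $\gamma$ is a Jordan curve \cite{BL}. Given $\gamma$ and a conformal map $\varphi:\D\to\inte(\gamma)$, the law of $M=\varphi^{-1}\cdot L$ depends neither on $\gamma$ nor on $\varphi$. It is invariant under the conformal automorphisms of $\D$. This is \cite[Proposition 3.6]{Qian}, applied to the occupation measure, which is determined by the trace as a Minkowski content \cite{LG}.
\item[(GT)] The hull of a planar Brownian bridge $b$ from $0$ to $0$ of duration $1$ has expected area $\pi/5$ \cite{GT}.
\item[(HM)] In a strongly continuous unitary representation of $\mathrm{PSL}_2(\mathbb R)$, we have $\langle g u,v\rangle\to\langle\Pi u,\Pi v\rangle$ as $g\to\infty$, where $\Pi$ is the orthogonal projection on the invariant vectors \cite{HM}.
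\end{itemize}

\subsection{Moving the endpoints of a path}

Let $U$ be an open disc. A function $H\ge0$ of a path $\omega$ \emph{ignores} $U$ if it depends only on the set $\omega\cup\overline U$. We write $H_0$ for its value on paths contained in $U$.

Our examples arise as follows. Let $h\ge0$ be a function of $\gamma$ that vanishes unless $\overline U\subset\inte(\gamma)$. Then $\omega\mapsto h(\out(\omega\cup K))$ ignores $U$, for any compact set $K$. Indeed, if $\overline U$ lies inside the outer boundary of a set, then changing the set within $\overline U$ does not change its outer boundary.

\begin{lemma}\label{L:move}
If $H$ ignores $U$, then
\[
\mu_{x,y}[H]=G_U(x,y)H_0+\mu_{x,y}[H;\omega\not\subset U].
\]
For $\eta\le1/2$, the last term changes by a factor at most $1+C\eta$ when one of the endpoints moves within $\eta U$. The same is true of $\mu_x[H]$ when $x$ moves within $\eta U$.
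\end{lemma}

\begin{proof}
Let $\tau$ be the exit time of $U$ for a Brownian motion $X$ started at $x$. By the strong Markov property,
\[
\mu_{x,y}[H;\omega\not\subset U]=\E_x\big[\mu_{X_\tau,y}[H]\big],\qquad
\mu_x[H]=\E_x[\tau]H_0+\E_x\big[\mu_{X_\tau}[H]\big].
\]
Both the Poisson kernel of $U$ and $\E_x[\tau]$ vary by a factor at most $1+C\eta$ for $x\in\eta U$. To move $y$, reverse time.
\end{proof}

\subsection{Correlation functions}

We treat $Q=\loopm$ and $Q=\mu_0$ together. When $Q=\mu_0$, we only consider points $x$ with $d(x,\gamma)<d(0,\gamma)/2$ and discs $B$ with $0\notin4\overline B$. Call $B$ a \emph{Whitney disc} of $\gamma$ if $4\overline B\subset\inte(\gamma)$ and $10B\not\subset\inte(\gamma)$.

\begin{lemma}\label{L:2pt}
For almost every $\gamma$, the measure $\E[L(\mathrm dx)L(\mathrm dy)\mid\gamma]$ has a density $m(x,y)$ with the following properties.
\begin{itemize}
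\item[(a)] If $U,U'$ are disjoint discs with closures in $\inte(\gamma)$ and $\eta\le1/2$, then $\operatorname{ess\,sup}m\le(1+C\eta)\operatorname{ess\,inf}m$ on $\eta U\times\eta U'$.
\item[(b)] $m(x,y)\le C\big(1+G_{\inte(\gamma)}(x,y)\big)\sup_B\E[A_B^2\mid\gamma]$, where $B$ runs over the Whitney discs.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_h(x,y)$ be the density \eqref{E:marks} for $F=h(\gamma)$. Suppose that $h$ vanishes unless $\overline U\cup\overline{U'}\subset\inte(\gamma)$. Move the four path ends located at $x$ and $y$ one at a time. By Lemma~\ref{L:move}, $W_h$ varies by a factor at most $1+C\eta$ on $\eta U\times\eta U'$. As $h$ is arbitrary, this gives the existence of $m$ off the diagonal, and (a).

Next let $x,y\in B$, and suppose that $h$ vanishes unless $2\overline B\subset\inte(\gamma)$. The same argument with $U=2B$ gives $W_h=W'+G_{2B}W''$, where $W'$ and $W''$ vary by bounded factors on $B\times B$. There is no term in $G_{2B}^2$, because $h$ vanishes on loops contained in $2B$. Since $G_{2B}\ge c$ on $B\times B$, we can bound $W_h(x,y)$ by $C(1+G_{2B}(x,y))$ times the average of $W_h$ on $B\times B$. So the density also exists on $B\times B$, and
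\[
m(x,y)\le C\big(1+G_{2B}(x,y)\big)\E[A_B^2\mid\gamma].
\]

If $|x-y|\le\frac1{20}\max(d(x,\gamma),d(y,\gamma))$, then $x$ and $y$ lie in a common Whitney disc, and (b) follows. Otherwise, take discs $B\ni x$ and $B'\ni y$ with radii about $d(x,\gamma)/200$ and $d(y,\gamma)/200$. Their doubles are disjoint, so $m(x,y)\le C\,\E[A_BA_{B'}\mid\gamma]$ by (a). Each of them lies in a Whitney disc of comparable area, and (b) follows from Cauchy--Schwarz.
\end{proof}

Since $\inte(\gamma)\subset B(x,\diam\gamma)$, we have $1+G_{\inte(\gamma)}\le Ck$ with a constant depending only on an upper bound for $\diam\gamma$.

\section{Proof of Theorem~\ref{T:loop}}\label{S:loop}

In this section we work under $\loopm$. Let $\Ec$ be the event that the lowest point of $\gamma$ lies in $[0,1]^2$ and $1\le\diam\gamma\le2$. It depends only on $\gamma$. Write the loop as $z+\sqrt t\,b$ and integrate over $z$. For translation invariant $F\ge0$, this gives
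\begin{equation}\label{E:scale}
\loopm[F;\Ec]=\int_0^\infty\E\big[F(\sqrt t\,b);\,1\le\sqrt t\,\diam b\le2\big]\frac{\dd t}{2\pi t^2}.
\end{equation}
The probability that $1\le\sqrt t\,\diam b\le2$ decays faster than any power, both as $t\to0$ and as $t\to\infty$.

\subsection{First moment}

\begin{lemma}\label{L:moments}
If $2B\subset\inte(\gamma)$ and $10B\not\subset\inte(\gamma)$, then $\E[A_B^3\mid\gamma]\le C$.
\end{lemma}

\begin{proof}
In (Q), let $\varphi(0)$ be the centre of $B$. The Schwarz lemma gives $\varphi^{-1}(B)\subset\frac12\D$, and Koebe's theorem gives $|\varphi'|^2\le C|B|$ on $\frac12\D$. So $A_B\le CM(\frac12\D)$. The law of $M(\frac12\D)$ does not depend on $\gamma$. It has all moments because $M(\frac12\D)\le T\sup_{\frac12\D}|\varphi'|^{-2}$.
\end{proof}

\begin{proof}[Proof of the constant expectation]
The measure $\E[M(\mathrm dx)]$ is locally finite, and by (Q) the measure $(1-|x|^2)^{-2}\E[M(\mathrm dx)]$ is invariant under push forward by automorphisms of $\D$. It is thus a multiple of hyperbolic area. So $\E[M(\mathrm dx)]=\lambda_0\dd x$ for a constant $\lambda_0$, and $\E[L(\mathrm dx)\mid\gamma]=\lambda_0\dd x$ on $\inte(\gamma)$. In particular,
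\begin{equation}\label{E:first}
\loopm[T;\Ec]=\lambda_0\,\loopm\big[|\inte(\gamma)|;\Ec\big].
\end{equation}
Duration and area are both proportional to $t$ in \eqref{E:scale}. Integrating over $t$ first and using (GT), we see that \eqref{E:first} reads $\frac{\log2}\pi=\lambda_0\frac{\log2}\pi\cdot\frac\pi5$. Hence $\lambda_0=5/\pi$.
\end{proof}

\subsection{Second moment}

Let $d_\gamma$ be the hyperbolic distance in $\inte(\gamma)$. By (Q), there is a deterministic function $\Theta$ such that $m(x,y)=\Theta(d_\gamma(x,y))$ almost everywhere. By Lemmas~\ref{L:2pt} and~\ref{L:moments},
\begin{equation}\label{E:mbound}
m\le C(\diam\gamma)\,k .
\end{equation}
The theorem rests on two lemmas.

\begin{lemma}\label{L:limit}
After modification on a null set, $\Theta(d)$ has a finite limit $\Theta_\infty$ as $d\to\infty$.
\end{lemma}

\begin{lemma}\label{L:value}
$\Theta_\infty=\lambda^2$.
\end{lemma}

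By Koebe's theorem, the hyperbolic disc of radius $R$ about $x$ has Euclidean diameter at most $C(R)\,d(x,\gamma)$. So Lemma~\ref{L:limit} implies that, for each $\delta>0$,
\begin{equation}\label{E:unif}
\sup\big\{|m(x,y)-\Theta_\infty|:d(x,\gamma)\le\eps,\ |x-y|\ge\delta\big\}\xrightarrow[\eps\to0]{}0 .
\end{equation}

\begin{proof}[Proof of the constant boundary value, assuming Lemmas~\ref{L:limit} and~\ref{L:value}]
The conditional variance of $L(f_n)$ is $\iint(m(x,y)-\lambda^2)f_n(x)f_n(y)\dd x\dd y$. The part where $|x-y|\ge\delta$ tends to $0$ by \eqref{E:unif}, since $\int|f_n|$ is bounded. The rest is small with $\delta$, by \eqref{E:mbound} and \eqref{E:energy}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:limit}]
The automorphism group of $\D$ is $\mathrm{PSL}_2(\mathbb R)$. It acts continuously on the space of Radon measures on $\D$ and preserves the law of $M$. This gives a strongly continuous unitary representation on the $\mathrm L^2$ space of that law.

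Let $V$ be the hyperbolic disc of small radius $\rho$ about $0$. Apply (HM) with $u=v=\int_V(1-|x|^2)^{-2}M(\mathrm dx)$. It says that the hyperbolic average of $\Theta(d_\D(x,y))$ over $(x,y)\in V\times g(V)$ converges as $g\to\infty$. This is a weighted average of $\Theta$ over $(d-2\rho,d+2\rho)$, where $d=d_\D(0,g(0))$.

Now fix a typical $\gamma$ and two points $x,y$ with $d_\gamma(x,y)=d$ large. The discs $U,U'$ centred at $x,y$ with radii $d(x,\gamma)/50$ and $d(y,\gamma)/50$ are disjoint. The hyperbolic discs of radius $\rho$ about $x$ and $y$ lie in $C\rho U$ and $C\rho U'$. By Lemma~\ref{L:2pt}(a), $\Theta$ essentially varies by a factor at most $1+C\rho$ on $(d-2\rho,d+2\rho)$. Therefore
\[
\operatorname*{ess\,lim\,sup}_{d\to\infty}\Theta(d)\le(1+C\rho)^2\operatorname*{ess\,lim\,inf}_{d\to\infty}\Theta(d)<\infty .
\]
Let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:value}]
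Let $\Sigma_\eps$ be the set of points of $\inte(\gamma)$ at height at most $\eps$ above the lowest point of $\gamma$. These points are within distance $\eps$ of $\gamma$. Put $Z_\eps=\eps^{-2}L(\Sigma_\eps)$. By \eqref{E:mbound} and \eqref{E:unif},
\[
\E[Z_\eps T\mid\gamma]=\eps^{-2}\int_{\Sigma_\eps}\int_{\inte(\gamma)}m(x,y)\dd y\dd x=\eps^{-2}|\Sigma_\eps|\big(\Theta_\infty|\inte(\gamma)|+r_\eps(\gamma)\big),
\]
where $r_\eps(\gamma)\to0$, boundedly on $\Ec$. Since $\E[Z_\eps\mid\gamma]=\lambda\eps^{-2}|\Sigma_\eps|$, we obtain
\begin{equation}\label{E:key}
\lambda\,\loopm[Z_\eps T;\Ec]=\Theta_\infty\,\loopm\big[Z_\eps|\inte(\gamma)|;\Ec\big]+\loopm[Z_\eps r_\eps;\Ec].
\end{equation}

We claim that $Z_\eps(b)$ is bounded in $\mathrm L^4$ for $\eps>0$, and converges to $2$ weakly in $\mathrm L^2$ as $\eps\to0$. Seen from its minimum, the vertical coordinate of $b$ is a normalised Brownian excursion \cite{Ver}, that is, the modulus of a three-dimensional Brownian bridge $X$ from $0$ to $0$. Thus
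\[
Z_\eps(b)=\eps^{-2}\int_0^1\mathbf 1_{\{|X_u|\le\eps\}}\dd u .
\]
Each half of $X$, read from its end at $0$, has a bounded density with respect to three-dimensional Brownian motion. The total time which the latter spends in the unit ball has mean $1$ and all moments. By scaling, this gives the $\mathrm L^4$ bound and $\E[Z_\eps(b)]\to2$.

For any $\delta>0$, the interval $[\delta,1-\delta]$ does not contribute to $Z_\eps(b)$ once $\eps$ is small. So every weak limit point is measurable with respect to $(X_u,X_{1-u})_{u\le\delta}$ for all $\delta>0$. For $\delta<1/2$, this process is equivalent in law to a six-dimensional Brownian motion. By Blumenthal's zero--one law the limit point is constant, which proves the claim.

Now $Z_\eps(\sqrt t\,b)=Z_{\eps/\sqrt t}(b)$. By \eqref{E:scale}, Cauchy--Schwarz and dominated convergence, $\loopm[Z_\eps^2;\Ec]$ is bounded, and $\loopm[Z_\eps F;\Ec]\to2\loopm[F;\Ec]$ for $F=T$ and $F=|\inte(\gamma)|$. Letting $\eps\to0$ in \eqref{E:key} gives
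\[
\lambda\,\loopm[T;\Ec]=\Theta_\infty\,\loopm\big[|\inte(\gamma)|;\Ec\big].
\]
Comparison with \eqref{E:first} yields $\Theta_\infty=\lambda^2$.
\end{proof}

\section{Proof of Theorem~\ref{T:intro}}\label{S:BM}

\subsection{Reduction}

We need a moment bound and a convergence in probability.

\begin{proposition}\label{P:L2}
For $\nu$-almost every $\gamma$, there are $\eps(\gamma)>0$ and $C(\gamma)<\infty$ such that, under $\P$,
\[
\E[L(f)^2\mid\gamma]\le C(\gamma)\iint k(x,y)|f(x)f(y)|\dd x\dd y
\]
for every $f$ that vanishes outside $\{x\in\inte(\gamma):d(x,\gamma)<\eps(\gamma)\}$.
\end{proposition}

\begin{proposition}\label{P:prob}
For $\nu$-almost every $\gamma$, the following holds. Let $D$ be a bead and $\delta>0$. Let $(f_n)$ be admissible and vanish outside $\{x\in D:d(x,\Cc)\ge\delta\}$. Then $L(f_n)-\lambda\int f_n\to0$ in $\P(\cdot\mid\gamma)$-probability.
\end{proposition}

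\begin{proof}[Proof of Theorem~\ref{T:intro}, assuming Propositions~\ref{P:L2} and~\ref{P:prob}]
It is enough to consider a sequence $f_n=f_{\eps_n}$. Let $g_n=f_n\mathbf 1_{\{d(\cdot,\Cc)<\delta\}}$. The compact set $\{p\in\gamma:d(p,\Cc)\ge\delta\}$ has a neighbourhood that meets only finitely many beads. For large $n$, $f_n-g_n$ vanishes outside these beads. So $L(f_n-g_n)-\lambda\int(f_n-g_n)\to0$ in probability by Proposition~\ref{P:prob}, and then in $\mathrm L^1$ by Proposition~\ref{P:L2}.

For the remainder, Proposition~\ref{P:L2} gives, for $\eta<1/3$ and large $n$,
\[
\E[L(g_n)^2\mid\gamma]\le C(\gamma)\Big(\iint_{|x-y|<\eta}k(x,y)|f_n(x)f_n(y)|\dd x\dd y+|\log\eta|\Big(\int|g_n|\Big)^2\Big).
\]
Let $n\to\infty$, then $\delta\to0$, then $\eta\to0$. By \eqref{E:cut} and \eqref{E:energy}, both this bound and $\int g_n$ tend to $0$.
\end{proof}

\subsection{Uniform integrability}

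\begin{proof}[Proof of Proposition~\ref{P:L2}]
We first work under $\mu_0$, and then fix the duration.

\medskip
\noindent\textbf{A reverse H\"older inequality.}
Fix a disc $B$ with centre $z$ and $0\notin4\overline B$. Let $h\ge0$ be a function of $\gamma$ that vanishes unless $B$ is a Whitney disc. For a path $\wp$, set
\[
\bar h(\wp)=\iint h\big(\out(\alpha\cup\wp\cup\beta)\big)\,\mu_{0,z}(\mathrm d\alpha)\,\mu_z(\mathrm d\beta).
\]
This function ignores $4B$ and depends only on $\gamma'=\out(\wp)$. It vanishes when $10B\subset\inte(\gamma')$. Put
\[
I_j=\iint_{B\times B}\mu_{x,y}\big[\bar h\,L(B)^j\big]\dd x\dd y,\qquad j=0,1.
\]
Mark $j+2$ times at which the path is in $B$, and cut it at the first and last of them into pieces $\alpha,\wp,\beta$. Move the end of $\alpha$ and the start of $\beta$ to $z$, using Lemma~\ref{L:move}. This gives
\begin{equation}\label{E:Ij}
cI_j\le\mu_0\big[h\,L(B)^{j+2}\big]\le CI_j .
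\end{equation}

For $x,y\in B$, the paths from $y$ to $x$ that stay in $4B$ and surround $2\overline B$ have $\mu_{y,x}$-mass at least $c$. Appending such a path to $\wp$ does not change $\bar h$, and it produces a loop for which the event $S=\{2B\subset\inte(\gamma')\}$ holds. Hence
\[
cI_1\le\loopm\big[\bar h\,L(B)^3;S\big]\le C|B|^2\loopm\big[\bar h\,L(B);S\big]\le C|B|^2\int_B\mu_{x,x}\big[\bar h;\wp\not\subset2B\big]\dd x\le C|B|\,I_0 .
\]
The first inequality is \eqref{E:marks}. The second follows by conditioning on $\gamma'$ and using Lemma~\ref{L:moments} together with $\E[L(B)\mid\gamma']=\lambda|B|$. The third holds because a loop that surrounds $2B$ must leave it. The last is Lemma~\ref{L:move} with $U=2B$.

Since $h$ is arbitrary, \eqref{E:Ij} now shows that $\E[A_B^3\mid\gamma]\le C\,\E[A_B^2\mid\gamma]$ whenever $B$ is a Whitney disc. These moments are finite, and $\E[A_B^2\mid\gamma]^{3/2}\le\E[A_B^3\mid\gamma]$ by Jensen's inequality. So $\E[A_B^2\mid\gamma]\le C^2$. By Lemma~\ref{L:2pt}(b), the proposition holds with $\mu_0$ in place of $\P$.

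\medskip
\noindent\textbf{Fixing the duration.}
Let $r>0$ be rational, let $\tau$ be the exit time of $B(0,r)$, and let $\omega'$ be the path after $\tau$, with duration $T'$. The event $\{\overline B(0,r)\subset\inte(\gamma)\}$ is determined by $\omega'$, and on it $\gamma=\out(\omega')$.

For Brownian motion, $\tau$ has a bounded density $w$. By rotation invariance and the strong Markov property, it is independent of the subsequent path. So the law of $\omega'$ under $\P$ has the bounded density $w(1-T')$ with respect to its law under $\mu_0$. On the event above, it follows that for $\nu$-almost every $\gamma$,
\[
\P(\mathrm d\omega'\mid\gamma)=\frac{w(1-T')}{\mu_0[w(1-T')\mid\gamma]}\,\mu_0(\mathrm d\omega'\mid\gamma)\le C(\gamma)\,\mu_0(\mathrm d\omega'\mid\gamma).
\]
Since $0\in\inte(\gamma)$, we can choose $r<d(0,\gamma)/2$. If $f$ is supported within distance $d(0,\gamma)/2$ of $\gamma$, then $L(f)$ depends only on $\omega'$. This concludes the proof.
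\end{proof}

\subsection{Closing the path into a loop}

\begin{proof}[Proof of Proposition~\ref{P:prob}]
Let $q=(s',s,t,t')$ be rationals with $0<s'<s<t<t'<1$. Let $\alpha$ and $\beta$ be the restrictions of $\omega$ to $[0,s']$ and $[t',1]$. Let $\chi$ be a Brownian bridge from $\omega_t$ to $\omega_s$ with an independent exponential duration. Write $\ell$ for the loop formed by $\omega[s,t]$ and $\chi$, and set $\gamma'=\out(\ell)$.

\medskip
\noindent\textbf{Absolute continuity.}
Given $(\alpha,\beta)$, the points $\omega_s,\omega_t$ and the duration of $\ell$ have a joint density. Given these as well, the two arcs of $\ell$ are independent bridges. So the law of $\ell$ given $(\alpha,\beta)$ is absolutely continuous with respect to $\loopm$. Consequently $\gamma'$ is almost surely a Jordan curve for which Theorem~\ref{T:loop} holds. Moreover, the law of $\ell$ given $Y=(\gamma',\alpha,\beta)$ is absolutely continuous with respect to $\loopm(\cdot\mid\gamma')$.

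Let $\Omega_q$ be the event that $\gamma=\out(\alpha\cup\gamma'\cup\beta)$. On $\Omega_q$, conditioning on $\gamma$ in addition to $Y$ amounts to conditioning on $\Omega_q$, an event of positive conditional probability. Therefore:
\begin{equation}\label{E:ac}
\text{almost surely on $\Omega_q$, the law of $\ell$ given $(\gamma,Y)$ is absolutely continuous w.r.t. $\loopm(\cdot\mid\gamma')$.}
\end{equation}
Fix $\gamma$ such that, $\P(\cdot\mid\gamma)$-almost surely, these properties hold for all $q$ and $\omega_u\in\inte(\gamma)$ for all rational $u\in[0,1]$. This excludes a $\nu$-null set that does not depend on $D$, $\delta$ or $(f_n)$.

\medskip
\noindent\textbf{A good event.}
The supports of the $f_n$ accumulate on the compact set $K=\{p\in\partial D:d(p,\Cc)\ge\delta\}$, which we may assume nonempty. Let $F_q$ be the event that
\[
\omega[s',s]\cup\omega[t,t']\cup\chi\subset D\qquad\text{and}\qquad\big(\omega[0,s]\cup\omega[t,1]\big)\cap K=\varnothing .
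\]
For almost every $\omega$, there is $q$ with $\P(F_q\mid\omega)>0$. Indeed, $K$ contains no cut point, so points of $\inte(\gamma)$ near $K$ belong to $D$. Take $s$ just before the first visit to $K$ and $t$ just after the last. Then $\omega_s,\omega_t\in D$, and we take $s',t'$ close to $s,t$. Since $D$ is connected, $\chi$ stays in $D$ with positive probability.

Suppose that $F_q$ occurs. Then $\Omega_q$ occurs, $\ext(\gamma)\subset\ext(\gamma')$ and $K\subset\gamma'$. Also $L_\omega(f_n)=L_\ell(f_n)$ for large $n$.

We claim that $\inte(\gamma)\subset\inte(\gamma')$ in a neighbourhood of $K$. If not, there are points $x_i\in\inte(\gamma)\cap\ext(\gamma')$ converging to some $p\in K$. Take $y_i\in\ext(\gamma)$ converging to $p$. The exterior of a Jordan curve is uniformly locally connected, so $x_i$ and $y_i$ are joined in $\ext(\gamma')$ by arcs whose diameters tend to $0$. These arcs avoid $\ell$, and eventually they avoid $\omega[0,s]\cup\omega[t,1]$. So $x_i\in\ext(\gamma)$, a contradiction. Thus, on $F_q$, the sequence $(f_n)$ is admissible for $\gamma'$ after discarding finitely many terms.

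\medskip
\noindent\textbf{Wrapping up.}
Consider the event that $\Omega_q$ occurs and $(f_n)$ is eventually admissible for $\gamma'$. It is determined by $(\gamma,Y)$. On this event, $L_\ell(f_n)-\lambda\int f_n\to0$ in probability, by \eqref{E:ac} and Theorem~\ref{T:loop}. Hence $L_\omega(f_n)-\lambda\int f_n\to0$ in $\P(\cdot\mid\gamma)$-probability on $F_q$. These variables depend only on $\omega$, so the convergence holds on $\{\P(F_q\mid\omega)>0\}$. These countably many events cover almost every $\omega$.
\end{proof}

\section{Cut points: proof of Proposition~\ref{P:counter}}\label{S:cut}

We show that small beads are denser than $5/\pi$, and that a test function can be spread over many of them. Let $e$ be the Brownian excursion from $0$ to $\infty$ in the upper half plane $\Hb$. Its imaginary part is a three-dimensional Bessel process. Its hull is the union of $e$ and the bounded components of its complement. We use two further results.

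\begin{itemize}
\item[(V)] (Vir\'ag \cite{Vir}.) The cut times of $e$ carry a local time, with inverse $(\sigma_u)_{u\ge0}$. Let $\Phi_u$ map $\Hb$ conformally onto the unbounded component of $\Hb\setminus e[0,\sigma_{u-}]$, with $\Phi_u(0)=e(\sigma_{u-})$ and $\Phi_u'(\infty)=1$. The time-changed pieces $\Phi_u^{-1}(e[\sigma_{u-},\sigma_u])$ form a Poisson point process of intensity $\mathrm du\otimes\mathbf n$, where $\mathbf n(\eps\,\cdot)=\eps^{-1}\mathbf n(\cdot)$. The half-plane capacity of $e[0,\sigma_u]$ is a stable subordinator of index $1/2$. For fixed $u$, the path $\Phi_u^{-1}(e[\sigma_u,\infty))$ is distributed as $e$.
\item[(BV)] (Beliaev and Viklund \cite{BV}.) The hull of two independent excursions, which is the restriction sample of exponent $2$ \cite{LSW03}, contains the point $i$ with probability $4/5$.
\end{itemize}

No cut point is a double point \cite{BL}. So the hull of $e$ determines the hulls of the pieces in (V) and their order, and hence the maps $\Phi_u$ and the local time.

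\medskip
\noindent\textbf{Beads are denser than $\lambda$.}
Let $p(z)$ be the probability that $z$ lies in the hull of $e$. It is a continuous function of $z\in\Hb$. A point outside the hull of two excursions is to the left of both or to the right of both. By (BV) and symmetry,
\[
\frac15\le2\Big(\frac{1-p(i)}2\Big)^2,\qquad\text{so}\qquad p(i)\le1-\sqrt{2/5}<\frac25 .
\]
On the other hand, the mean occupation density of $e$ at $z$ is
\[
\lim_{\eta\to0}\eta^{-1}G_\Hb(i\eta,z)\im z=\tfrac2\pi\sin^2(\arg z).
\]
Since $2/\pi=\frac25\lambda$, this exceeds $\lambda p(z)$ near $i$.

Suppose that under $\mathbf n$ the conditional mean of $L$ given the hull were at most $\lambda$ times area on the hull. The compensation formula would then give $\E[L_e(\mathrm dz)]\le\lambda p(z)\dd z$, which we have just excluded. So there are a closed square $\Delta\subset\Hb$ and a set $\Gc$ of uniformly bounded hulls, all containing $\Delta$ in their interior, such that
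\[
0<\mathbf n(\Gc)<\infty\qquad\text{and}\qquad\lambda':=\mathbf n\big[L(\Delta)/|\Delta|\,\big|\,\Gc\big]\in(\lambda,\infty].
\]

\medskip
\noindent\textbf{The test functions.}
Let $u_1,\dots,u_N$ be the local times in $[1,2]$ of the pieces whose hulls belong to $\eps\Gc$. Then $N$ is Poisson with mean $\mathbf n(\Gc)/\eps$, and given $N$ the $u_j$ are independent and uniform. Let $g_j$ be the density of the image under $\Phi_{u_j}$ of the uniform law on $\eps\Delta$, and set $f_\eps=N^{-1}\sum_jg_j$, with $f_\eps=0$ if $N=0$. This function is determined by the hull of $e$.

By conformal covariance and scaling, the variables $L_e(g_j)$ are independent copies of $L(\Delta)/|\Delta|$ under $\mathbf n(\cdot\mid\Gc)$. By the law of large numbers,
\begin{equation}\label{E:LLN}
L_e(f_\eps)\to\lambda'\quad\text{in probability}.
\end{equation}
Only finitely many of the pieces $e[\sigma_{u-},\sigma_u]$, $u\le2$, exceed a given diameter. So the support of $f_\eps$ approaches the set $\{e(\sigma_u):1\le u\le2\}$ as $\eps\to0$.

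\medskip
\noindent\textbf{Their energy.}
We show that $J_\eps=\iint k(x,y)^2f_\eps(x)f_\eps(y)\dd x\dd y$ is tight. In this step, $c$ and $C$ may be random but do not depend on $\eps$. For $u\le2$, we have $|\Phi_u'|\ge1/2$ above a height depending only on $\diam e[0,\sigma_2]$. Koebe's theorem then gives
\[
|\Phi_u'(w)|\ge c\min(\im w,1),\qquad d\big(\Phi_u(w),\partial\Phi_u(\Hb)\big)\ge c\min(\im w,1)^2 .
\]
Hence $g_j\le C\eps^{-4}$, and the diagonal terms contribute at most $CN^{-1}|\log\eps|^2$ to $J_\eps$.

For the other terms, let $H_{u,v}$ be the lowest height reached by $\Phi_u^{-1}(e[\sigma_{u+v},\infty))$. By (V) and scaling, it is distributed as $vH_{0,1}$. If $H_{0,1}<\eta$, then $\sigma_1<\eta$ or $\inf_{t\ge\eta}\im e(t)<\eta$. The second event has probability $O(\sqrt\eta)$. So does the first, because the capacity of $e[0,\sigma_1]$ has all negative moments and is at most a constant times its squared diameter. By Borel--Cantelli, almost surely $H_{u,v}\ge cv^5$ for all $v=2^{-n}$ and all $u\in v\mathbb Z\cap[1,2]$.

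If $u_j<u_l$, choose such $u,v$ with $u_j<u<u+v<u_l$ and $v\ge(u_l-u_j)/4$. Then $g_j$ is supported outside $\Phi_u(\Hb)$, while $g_l$ is supported in $\Phi_u(\{\im w\ge H_{u,v}\})$. The two supports are thus at distance at least $c|u_j-u_l|^{10}$. Altogether,
\[
J_\eps\le CN^{-1}|\log\eps|^2+CN^{-2}\sum_{j\ne l}\big(1+\log^2|u_j-u_l|\big),
\]
which is tight. Note that any sequence along which $J_\eps$ is bounded satisfies \eqref{E:energy}.

\medskip
\noindent\textbf{Wrapping up.}
Suppose that Theorem~\ref{T:intro} held without \eqref{E:cut} for nonnegative functions supported near simple curves. By translation and scaling, it would hold for any starting point and duration.

Choose rationals $0<s'<s<t<t'$ such that the following event $F$ has positive probability: $s<\sigma_1<\sigma_2<t$, and $e[s',s]\cup e[t,t']$ lies in the interior of the hull of $e$. Let $\gamma'=\out(e[s,t])$, and let $Y$ consist of $\gamma'$, $e(s)$ and the restrictions of $e$ to $[0,s']$ and $[t',\infty)$. On $F$, the hull of $e$ is a function of $Y$. Exactly as for \eqref{E:ac}, the law of $e[s,t]$ given $Y$ and this hull is then absolutely continuous with respect to that of a Brownian motion from $e(s)$ of duration $t-s$ given its outer boundary $\gamma'$.

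On $F$, the function $f_\eps$ is supported in $\inte(\gamma')$, and only $e[s,t]$ visits its support. Let $\xi$ be a simple arc in the closed curve $\gamma'$ from $e(\sigma_1)$ to $e(\sigma_2)$. It must pass through every $e(\sigma_u)$, $1\le u\le2$, so the supports of the $f_\eps$ approach $\xi$.

Fix $R<\infty$ and apply the supposed theorem, after relabelling, to those $\eps=2^{-n}$ for which $N\ge1$ and $J_\eps\le R$. We get $(L_e(f_\eps)-\lambda)\mathbf 1_{\{N\ge1,\,J_\eps\le R\}}\to0$ in probability on $F$. By tightness, $L_e(f_\eps)\to\lambda$ in probability on $F$ along $\eps=2^{-n}$. This contradicts \eqref{E:LLN}.\qed

\begin{thebibliography}{99}\small

\bibitem{BV} D. Beliaev and F. Johansson Viklund. Some remarks on SLE bubbles and Schramm's two-point observable. \emph{Comm. Math. Phys.} 320 (2013), 379--394.

\bibitem{BL} K. Burdzy and G. F. Lawler. Nonintersection exponents for Brownian paths. II. Estimates and applications to a random fractal. \emph{Ann. Probab.} 18 (1990), 981--1009.

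\bibitem{Eng} J. Enguehard. Sharp crossing exponents, truncated percolation, and boundary excursions in the Brownian loop soup. arXiv:2611.35214, 2026.

\bibitem{GT} C. Garban and J. A. Trujillo Ferreras. The expected area of the filled planar Brownian loop is $\pi/5$. \emph{Comm. Math. Phys.} 264 (2006), 797--810.

\bibitem{HM} R. E. Howe and C. C. Moore. Asymptotic properties of unitary representations. \emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem{JLQ2} A. Jego, T. Lupu and W. Qian. Conformally invariant fields out of Brownian loop soups. arXiv:2307.10740, 2023.

\bibitem{JLQ} A. Jego, T. Lupu and W. Qian. The height gap of planar Brownian motion is $\frac5\pi$. arXiv:2403.03040, 2024.

\bibitem{LSW01} G. F. Lawler, O. Schramm and W. Werner. The dimension of the planar Brownian frontier is $4/3$. \emph{Math. Res. Lett.} 8 (2001), 401--411.

\bibitem{LSW03} G. F. Lawler, O. Schramm and W. Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16 (2003), 917--955.

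\bibitem{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128 (2004), 565--588.

\bibitem{LG} J.-F. Le Gall. Some properties of planar Brownian motion. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XX}, Lecture Notes in Math. 1527. Springer, 1992.

\bibitem{Man} B. B. Mandelbrot. \emph{The Fractal Geometry of Nature}. Freeman, 1982.

\bibitem{Qian} W. Qian. Conditioning a Brownian loop-soup cluster on a portion of its boundary. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 314--340.

\bibitem{QW} W. Qian and W. Werner. Decomposition of Brownian loop-soup clusters. \emph{J. Eur. Math. Soc.} 21 (2019), 3225--3253.

\bibitem{SS} O. Schramm and S. Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157 (2013), 47--80.

\bibitem{Ver} W. Vervaat. A relation between Brownian bridge and Brownian excursion. \emph{Ann. Probab.} 7 (1979), 143--149.

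\bibitem{Vir} B. Vir\'ag. Brownian beads. \emph{Probab. Theory Related Fields} 127 (2003), 367--387.

\end{thebibliography}

\end{document}
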